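# Short proofs of the main theorems on single-sample estimation in Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee's dissertation [T] has three main results, one in each of Chapters 2–4:

- the limit laws of the magnetization and of the maximum likelihood estimators in the $p$-spin Curie–Weiss model;
- $\sqrt N$-consistency of pseudolikelihood in tensor Ising models;
- the rate $\sqrt{\log d/N}$ for sparse logistic regression with dependent responses.

We give a short, self-contained proof of each. The last two are proved under weaker hypotheses. No result about Ising models is assumed.

## 1. Previous work and what is new

We treat the three results in reverse order.

### Sparse logistic regression ([T, Theorem 13]; Theorem A below)

The dissertation proves the rate $\sqrt{\log d/N}$ for $|\beta|<1/4$ and $d^2\log d\le\varepsilon N$. The best version I know is due to Mukherjee, Niu, Halder, Bhattacharya and Michailidis [12]. It allows every $\beta$ and $d=o(N)$.

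Both proofs use concentration under Dobrushin's condition, the conditioning lemma and variance lower bounds of Dagan et al. [6], and the polynomial concentration theorem of Adamczak et al. [1]. Related results treat fixed $d$ [8, 10], give slower rates under an $\ell_1$ constraint [7], or allow $d>N$ when the interaction is known [11, 12].

Our proof uses none of these tools. The hard step has been the lower bound on the Hessian. The new idea is to **pair the design with the single vector $A\varepsilon$**, where $\varepsilon$ is the vector of residuals. The diagonal part of this pairing is of order $N$ for every configuration. The rest has the same form as the gradient, so one elementary tail bound controls both the gradient and the Hessian. The result holds for every $\beta$ and does not require $d\le N$.

### Tensor Ising models ([T, Theorem 9]; Theorem B below)

Chatterjee [3] proved the case $p=2$. Mukherjee, Son and Bhattacharya [13] proved the general case, as in [T], assuming a bounded fourth moment of the norm of the local interaction matrix. The recent work [15] treats joint estimation for $p=3$ under the stronger assumption of bounded row sums.

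We keep the two-step plan of [3, 13] and the truncation used there for the curvature. Their main labor is a variance bound, which splits into three terms and needs several bilinear estimates. We **average out one spin before estimating anything**. This removes the unbounded local field and leaves one Taylor expansion. It also shows that a second moment suffices.

### The Curie–Weiss model ([T, Theorems 1–8]; Theorem C below)

These results are due to Mukherjee, Son and Bhattacharya (see [14]), following Comets and Gidas [5] for $p=2$. Their proof tracks the maximizers of a perturbed free energy, expands partition functions on shrinking windows, and treats each phase separately. The simplest earlier proof I know is that of Can and Röllin [2], which combines a quantitative Laplace method with Stein's method. It also gives convergence rates and covers more general Hamiltonians, which we do not claim.

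We use the classical dominated-convergence form of Laplace's method (compare [9]), with **the perturbation placed in the test function**. The maximizers then never move. One lemma gives the mixture weights, the fluctuations, the moments and the selection of a phase, with no Stein equation or error terms. One formula then gives all the local limit laws of both estimators. The monotonicity argument relating the estimators to the magnetization is the one in [5, 14].

We do not revisit the applications to particular hypergraphs in [T] (Corollaries 1–2 and Theorems 10–12), or the geometry of the critical curve. The three main results do not depend on them. Apart from that of Section 2, notation is local to each section.

## 2. An identity

Let $X$ have a strictly positive law $\mu$ on $\{-1,1\}^N$. Write $x^i$ for $x$ with its $i$th coordinate flipped, and put $D_if(x)=f(x)-f(x^i)$. Define the residuals

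$$\varepsilon_i(x)=x_i-\mathbb E[X_i\mid X_j=x_j,\ j\ne i]=\frac{2x_i\,\mu(x^i)}{\mu(x)+\mu(x^i)} .$$

Then $|\varepsilon_i|\le2$, and $\mu(x)\varepsilon_i(x)$ changes sign under $x\mapsto x^i$.

Suppose that $g:\{-1,1\}^N\to\mathbb R^N$ and that each $g_i$ does not depend on $x_i$. Pairing $x$ with $x^i$ gives, for every function $\varphi$,

$$\mathbb E\big[\langle g,\varepsilon\rangle\,\varphi\big]=\frac12\sum_i\mathbb E\big[g_i\,\varepsilon_i\,D_i\varphi\big],\qquad \mathbb E\big[|\varepsilon_i(X)|\,\varphi(X^i)\big]=\mathbb E\big[|\varepsilon_i(X)|\,\varphi(X)\big].\tag{1}$$

The first equality is Chatterjee's exchangeable-pair identity [3, 4], written without the pair.

## 3. Sparse logistic regression with dependent responses

Let $A$ be a symmetric $N\times N$ matrix with zero diagonal and $\max_i\sum_j|A_{ij}|\le1$. Let $Z$ be an $N\times d$ matrix, let $\gamma=(\beta,\theta)\in\mathbb R\times\mathbb R^d$, and let

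$$\mu(x)\propto\exp\Big(\frac\beta2\,x^\top Ax+x^\top Z\theta\Big).$$

For $v=(b,u)\in\mathbb R\times\mathbb R^d$ put $Uv=bAX+Zu$. Up to an additive constant, the negative log-pseudolikelihood is

$$L(v)=\frac1N\sum_i\big[\log\cosh (Uv)_i-X_i(Uv)_i\big].$$

Set $s=1+\|\theta\|_0$ and $\rho=\sqrt{\log(d+1)/N}$.

**Theorem A.** *Let $K\ge1$. Suppose that $\max_{i,j}|Z_{ij}|\le K$, $\|\gamma\|_1\le K$, $\|A\|_F^2\ge N/K$, and*

$$\|u\|_2\le K\big(N^{-1/2}\|Zu\|_2+\rho\|u\|_1\big)\quad\text{for all }u\in\mathbb R^d.\tag{2}$$

*Put $\lambda=12K^{3/2}\rho$. There are $c,C>0$, depending only on $K$, such that the following holds whenever $s\rho\le c$. With probability at least $1-4/(d+1)$, the function $L+\lambda\|\cdot\|_1$ has a minimizer, and every minimizer $\hat\gamma$ satisfies*

$$\|\hat\gamma-\gamma\|_2\le C\sqrt s\,\rho,\qquad\|\hat\gamma-\gamma\|_1\le Cs\rho .$$

Under Assumptions 1–7 of [T], $s$ is bounded and these hypotheses hold with a fixed $K$ for large $N$. In particular, the eigenvalue assumption on $Z^\top Z/N$ is (2) without its last term. The conditions $d^2\log d\le\varepsilon N$ and $d\to\infty$ give $\rho\to0$. So Theorem A contains [T, Theorem 13].

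**Proof.** Constants implied by $\lesssim$ depend only on $K$. In this model

$$\varepsilon(x)=x-\tanh(\beta Ax+Z\theta),\qquad \|Uv\|_\infty\le K\|v\|_1 .$$

*Step 1: a tail bound, by the method of [4].* Call $g$ *admissible* if each $g_i$ does not depend on $x_i$, and if $\|g(x)\|_\infty\le K$ and $\|D_kg(x)\|_1\le2$ for all $x$ and $k$. For such $g$, let $f=\langle g,\varepsilon\rangle$.

Since $\tanh$ is 1-Lipschitz, $\|D_k\varepsilon\|_1\le2+2|\beta|\le4K$. Hence

$$|D_kf(x)|=\big|\langle g(x),D_k\varepsilon(x)\rangle+\langle D_kg(x),\varepsilon(x^k)\rangle\big|\le4K^2+4\le8K^2 .$$

Let $M(t)=\mathbb Ee^{tf}$. Apply both parts of (1) with $\varphi=e^{tf}$, and use $|e^a-e^b|\le|a-b|(e^a+e^b)/2$:

$$|M'(t)|\le\frac12\sum_iK\cdot8K^2|t|\;\mathbb E\big[|\varepsilon_i|e^{tf}\big]\le8K^3N|t|\,M(t).$$

Thus $M(t)\le e^{4K^3Nt^2}$, and Markov's inequality gives

$$\mathbb P\big(|f|>N\lambda/2\big)\le2e^{-N\lambda^2/(64K^3)}\le2(d+1)^{-2}.$$

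Let $B$ be $A^2$ with its diagonal set to zero. Like $A$, it is symmetric with absolute row sums at most 1. So the following $2(d+1)$ maps are admissible:

- $x\mapsto Ax$ and $x\mapsto Bx$;
- the constant maps given by the columns of $Z$ and of $AZ$.

By a union bound, with probability at least $1-4/(d+1)$ we have, for all $v=(b,u)$,

$$|\langle\varepsilon,Uv\rangle|\le\tfrac12N\lambda\|v\|_1,\qquad|\langle\varepsilon,\,bBX+AZu\rangle|\le\tfrac12N\lambda\|v\|_1.\tag{3}$$

The rest of the proof is deterministic, on this event.

*Step 2: curvature.* Put $q(v)=N^{-1/2}\|Uv\|_2$. We have

$$\langle A\varepsilon,Uv\rangle=b\sum_i(A^2)_{ii}X_i\varepsilon_i+\langle\varepsilon,\,bBX+AZu\rangle.\tag{4}$$

For every configuration,

$$X_i\varepsilon_i=1-X_i\tanh(U\gamma)_i\ge1-\tanh(K^2).$$

The numbers $(A^2)_{ii}$ are nonnegative and sum to $\|A\|_F^2\ge N/K$. So the sum in (4) is at least $(1-\tanh(K^2))N/K$.

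Since $\|A\varepsilon\|_\infty\le2$, the left side of (4) is at most $2Nq(v)$ in absolute value. With (3), this gives

$$|b|\lesssim q(v)+\lambda\|v\|_1 .$$

Also $N^{-1/2}\|Zu\|_2\le q(v)+|b|$. By (2),

$$\|v\|_2\lesssim q(v)+\lambda\|v\|_1\quad\text{for all }v.\tag{5}$$

*Step 3: the usual lasso argument (compare [16]).* Let

$$V=\{v:\ L(\gamma+v)+\lambda\|\gamma+v\|_1\le L(\gamma)+\lambda\|\gamma\|_1\}.$$

This set is closed and convex, and it contains $0$. Take $v\in V$ with $\|v\|_1\le1$. For $t\in[0,1]$ we have $\|U(\gamma+tv)\|_\infty\le2K^2$. Taylor's theorem and (3) therefore give

$$L(\gamma+v)-L(\gamma)\ge-\tfrac\lambda2\|v\|_1+\kappa\, q(v)^2,\qquad\kappa=\tfrac12\operatorname{sech}^2(2K^2).$$

Let $S$ consist of the $\beta$-coordinate and the support of $\theta$, so that $|S|=s$. The triangle inequality gives $\|\gamma\|_1-\|\gamma+v\|_1\le2\|v_S\|_1-\|v\|_1$. Since $v\in V$, it follows that

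$$\kappa\, q(v)^2+\tfrac\lambda2\|v\|_1\le2\lambda\|v_S\|_1\le2\lambda\sqrt s\,\|v\|_2.\tag{6}$$

For small $c$ we have $\lambda\|v\|_1\le1$. Then (5) and (6) give

$$\|v\|_2^2\lesssim q(v)^2+\lambda\|v\|_1\lesssim\lambda\sqrt s\,\|v\|_2 .$$

Hence $\|v\|_2\lesssim\lambda\sqrt s$, and by (6), $\|v\|_1\le4\sqrt s\|v\|_2\lesssim\lambda s$.

If $c$ is small, the last bound is less than 1, so $V$ has no point with $\|v\|_1=1$. By convexity, $V$ lies inside the unit $\ell_1$ ball. Thus $V$ is compact, a minimizer exists, and the bounds apply to $v=\hat\gamma-\gamma$ for every minimizer. ∎

Inequality (6) also holds if $\beta$ is left unpenalized, as in [12]. The same proof therefore covers that estimator.

## 4. Pseudolikelihood in tensor Ising models

Fix $p\ge2$ and $\beta>0$. For each $N$, let $(J_{i_1\dots i_p})$ be a symmetric tensor that vanishes whenever two indices coincide. Put

$$H(x)=\sum J_{i_1\dots i_p}x_{i_1}\cdots x_{i_p},\qquad\mu(x)=2^{-N}e^{\beta H(x)-F_N},$$

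where $F_N$ normalizes $\mu$. The local interaction matrix and the local fields are

$$J(x)_{ij}=\sum_{i_3,\dots,i_p}J_{iji_3\dots i_p}x_{i_3}\cdots x_{i_p},\qquad m(x)=J(x)x .$$

Thus $H(x)=\langle x,m(x)\rangle$. Let $\Lambda(x)$ be the operator norm of $J(x)$. The pseudolikelihood estimator is

$$\hat\beta=\inf\{b\ge0:S_b(X)=0\},\qquad S_b=H-\sum_im_i\tanh(pb\,m_i).$$

**Theorem B.** *Suppose that $\sup_N\mathbb E\Lambda^2<\infty$ and $\liminf F_N/N>0$. Then for every $\eta>0$ there is $C$ such that $\mathbb P(\sqrt N|\hat\beta-\beta|\le C)>1-\eta$ for all large $N$.*

This contains [T, Theorem 9], which assumes $\sup_N\mathbb E\Lambda^4<\infty$.

**Proof.** Implied constants do not depend on $N$. Put $a=p\beta$ and $S=S_\beta$. By multilinearity,

$$D_iH=2p\,x_im_i,\qquad D_im_j=2(p-1)\,x_iJ(x)_{ij}.$$

So $m_i$ does not depend on $x_i$, $\varepsilon_i=x_i-\tanh(am_i)$, and $S=\langle m,\varepsilon\rangle$.

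*Step 1: the score.* The function $|D_iS|$ does not depend on $x_i$, and

$$\mathbb E\big[|m_i\varepsilon_i|\ \big|\ X_j,\ j\ne i\big]=|m_i|\operatorname{sech}^2(am_i)\le1/a .$$

Hence (1), with $g=m$ and $\varphi=S$, gives

$$\mathbb ES^2\le\frac1{2a}\,\mathbb E\sum_i|D_iS| .$$

Now $S=H-\sum_j\psi(m_j)$, where $\psi(t)=t\tanh(at)$ has bounded first and second derivatives. Write $\psi'(m)$ for the vector $(\psi'(m_j))_j$. By Taylor's theorem,

$$D_iS=2x_i\Big(J(x)\big[px-(p-1)\psi'(m)\big]\Big)_i+O\Big(\sum_jJ(x)_{ij}^2\Big).$$

The vector in square brackets has bounded entries. Its image under $J(x)$ therefore has $\ell_2$ norm $O(\Lambda\sqrt N)$, and so $\ell_1$ norm $O(\Lambda N)$. Each row of $J(x)$ has $\ell_2$ norm at most $\Lambda$. Thus

$$\mathbb ES^2\lesssim N\,\mathbb E(\Lambda+\Lambda^2)\lesssim N.\tag{7}$$

*Step 2: the slope.* Choose $c>0$ with $F_N\ge2\beta cN$ for large $N$. If $H(x)<cN$, then $\mu(x)\le2^{-N}e^{-\beta cN}$. Summing over $x$ gives $\mathbb P(H<cN)\le e^{-\beta cN}$.

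By (7) and Markov's inequality, there is therefore a $K$ such that, for large $N$, with probability greater than $1-\eta$,

$$H\ge cN,\qquad\Lambda\le K,\qquad|S|\le K\sqrt N .$$

Work on this event, where $\|m\|_2^2\le K^2N$. Let $R=2K^2/c$ and $I=\{i:|m_i|\le R\}$. Then

$$\sum_{i\in I}|m_i|\ge H-\|m\|_2^2/R\ge cN/2 .$$

By Cauchy–Schwarz, $\sum_{i\in I}m_i^2\ge c^2N/4$. Hence $b\mapsto S_b$ is strictly decreasing, and for $0\le b\le2\beta$,

$$-\partial_bS_b=p\sum_im_i^2\operatorname{sech}^2(pb\,m_i)\ge\kappa N,\qquad\kappa=\tfrac14pc^2\operatorname{sech}^2(2aR).$$

Since $|S_\beta|\le K\sqrt N$, for large $N$ the function $S_b$ has a unique zero, and that zero is within $K/(\kappa\sqrt N)$ of $\beta$. ∎

## 5. The $p$-spin Curie–Weiss model

Fix $p\ge3$, $\beta\ge0$ and $h\in\mathbb R$. The magnetization $\bar X$ has the law

$$\mathbb P(\bar X=x)=\frac{2^{-N}}{Z_N}\binom N{N(1+x)/2}e^{N(\beta x^p+hx)},\qquad x\in\{-1,-1+\tfrac2N,\dots,1\}.$$

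Put

$$I(x)=\tfrac12\big[(1+x)\log(1+x)+(1-x)\log(1-x)\big],\qquad H(x)=\beta x^p+hx-I(x).$$

Let $\mathcal M$ be the set of global maximizers of $H$ on $[-1,1]$. The threshold of [T] is

$$\tilde\beta=\min_{0<x\le1}I(x)/x^p .$$

The minimum is attained because $I(x)\sim x^2/2$ at $0$. All local maximizers of $H$ are interior, because $H'(x)\to\mp\infty$ as $x\to\pm1$.

### 5.1 The maximizers

**Lemma 1.**

(a) *If a local maximizer $m$ has $H''(m)=0$, then $m^2=1-2/p$, $H'''(m)=0>H^{(4)}(m)$, and $H$ is strictly concave.*

(b) *If $p$ is odd, then $|\mathcal M|\le2$. If $p$ is even and $h\ne0$, then $|\mathcal M|\le2$ and the points of $\mathcal M$ have the sign of $h$.*

(c) *We have $0\in\mathcal M$ if and only if $h=0$ and $\beta\le\tilde\beta$. When $h=0$, the set $\mathcal M\setminus\{0\}$ is empty for $\beta<\tilde\beta$. For $\beta\ge\tilde\beta$ it is $\{m_*\}$ if $p$ is odd and $\{\pm m_*\}$ if $p$ is even, for some $m_*>0$.*

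**Proof.** We have $(1-x^2)H''(x)=q(x)-1$, where

$$q(x)=\beta p(p-1)x^{p-2}(1-x^2),\qquad q'(x)=\beta p(p-1)x^{p-3}(p-2-px^2).$$

For $\beta>0$, the function $q$ is strictly unimodal on $[0,1]$. Its peak is at $x_0=\sqrt{1-2/p}$, and $q''(x_0)<0$. Also $q(-x)=(-1)^pq(x)$.

(a) A local maximizer with $H''(m)=0$ must have $H'''(m)=0$. So $q(m)=1$ and $q'(m)=0$. Hence $m=\pm x_0$, with the minus sign possible only for even $p$, and $q<1$ away from $\pm x_0$. This gives strict concavity, and $H^{(4)}(m)=q''(m)/(1-m^2)<0$.

(b) Let $D=[-1,1]$ for odd $p$, and $D=[0,1]$ for even $p$. The set $\{x\in D:q(x)>1\}$ is an interval, possibly empty. It contains no maximizer, since $H''>0$ there. On each of the at most two remaining intervals of $D$, $H$ is strictly concave. So $|\mathcal M\cap D|\le2$.

For even $p$, the sign claim follows from $H(x)-H(-x)=2hx$ and $H'(0)=h$. The case $h<0$ reduces to $h>0$ by symmetry.

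(c) If $0\in\mathcal M$, then $h=H'(0)=0$. Let $h=0$ and $x>0$. Then $H(x)=x^p(\beta-I(x)/x^p)$, while $H(-x)$ equals $H(x)$ for even $p$ and is negative for odd $p$. This proves everything except the uniqueness of $m_*$.

One of the concavity intervals in (b) contains the stationary point $0$, and so contains no other stationary point. The other contains at most one maximizer. ∎

Following [T], call $(\beta,h)$ *special* in case (a), *critical* if $|\mathcal M|>1$, and *regular* otherwise. Solving $q(m)=1$ and $H'(m)=0$ at $m=\pm x_0$ gives the special points listed in [T].

### 5.2 The limit laws

Let $k=4$ at special points and $k=2$ elsewhere, and put $n=N^{1/k}$. By Lemma 1, every local maximizer $m$ has

$$c_m:=-H^{(k)}(m)/k!>0 .$$

We use the following notation.

- $\nu_{m,r}$ is the law with density proportional to $\exp(-c_my^k+ry)$. For $k=2$ it is normal, with mean $-r/H''(m)$ and variance $-1/H''(m)$.
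- $(\pi_m)_{m\in\mathcal M}$ is the probability vector proportional to $(1-m^2)^{-1/2}c_m^{-1/k}$.
- A *well* of $m$ is an interval $A\subseteq[-1,1]$, with $m$ in its interior, such that $m$ is the only maximizer of $H$ on the closure of $A$.
- $\gamma_p=\mathbb P(\xi^p\le\mathbb E\xi^p)$, where $\xi$ is standard normal. For odd $p$, $\gamma_p=1/2$.

To treat both estimators together, let $(\vartheta,T(x))$ be either $(h,x)$ or $(\beta,x^p)$. Let $\hat\vartheta\in[-\infty,\infty]$ be the maximum likelihood estimator of $\vartheta$ when the other parameter is known.

**Theorem C.**

(i) *We have $\bar X\Rightarrow\sum_{m\in\mathcal M}\pi_m\delta_m$. Let $m$ be a local maximizer with well $A$, and let $\bar\beta,\bar h\in\mathbb R$. Under the parameters $(\beta+\bar\beta n/N,\ h+\bar hn/N)$, and conditionally on $\bar X\in A$,*

$$n(\bar X-m)\Rightarrow\nu_{m,r},\qquad r=\bar\beta pm^{p-1}+\bar h,$$

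*with convergence of all moments. If $\mathcal M=\{m\}$, one may take $A=[-1,1]$.*

(ii) *For $t\ne0$, let $\mathcal M_t$ be the set of points of $\mathcal M$ at which $tT$ is largest. Then*

$$\mathbb P\big(N^{1-1/k}(\hat\vartheta-\vartheta)\le t\big)\longrightarrow\sum_{m\in\mathcal M}\pi_mG_m(t),$$

*where, with $Y_m\sim\nu_{m,0}$,*

$$G_m(t)=\begin{cases}\mathbf 1\{t>0\},&m\notin\mathcal M_t,\\[2pt] \mathbb P\big(Y_m\le\int y\,d\nu_{m,\,t|T'(m)|}(y)\big),&m\in\mathcal M_t,\ T'(m)\ne0,\\[2pt] \gamma_p,&m\in\mathcal M_t,\ T'(m)=0.\end{cases}$$

(iii) *If $h=0$ and $\beta<\tilde\beta$, then*

$$\hat\beta\Rightarrow\begin{cases}\frac12\delta_{-\tilde\beta}+\frac12\delta_{\tilde\beta},&p\text{ odd},\\ \gamma_p\delta_{-\infty}+(1-\gamma_p)\delta_{\tilde\beta},&p\text{ even}.\end{cases}$$

The proof rests on one lemma.

**Lemma 2.** *Let $m$ be a local maximizer with well $A$. Suppose that $|f_N(x)|\le Ce^{Cn|x-m|}$ on $A$, and that $f_N(m+y/n)\to f(y)$ locally uniformly, with $f$ continuous. Then*

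$$\frac{nZ_N}{\sqrt N\,e^{NH(m)}}\ \mathbb E\big[f_N(\bar X);\ \bar X\in A\big]\longrightarrow\frac1{\sqrt{2\pi(1-m^2)}}\int_{\mathbb R} f(y)e^{-c_my^k}dy .$$

**Proof.** With $j=N(1+x)/2$, let

$$w_N(x)=2^{-N}\binom Nje^{NI(x)}=\binom Nj\Big(\frac jN\Big)^j\Big(1-\frac jN\Big)^{N-j}.$$

This is a binomial probability, so $w_N\le1$. By Stirling's formula, $\frac12\sqrt N\,w_N(x)\to(2\pi(1-x^2))^{-1/2}$ uniformly on compact subsets of $(-1,1)$.

The left side of the lemma is the following sum over grid points:

$$\frac{2n}N\sum_{x\in A}\tfrac12\sqrt N\,w_N(x)\,f_N(x)\,e^{N(H(x)-H(m))}.$$

The ratio $(H(m)-H(x))/(x-m)^k$, given the value $c_m$ at $m$, is continuous and positive on the closure of $A$. So it is at least some $c>0$ there.

Fix $\eta>0$ so that $[m-\eta,m+\eta]$ lies in the interior of $A$. The terms with $|x-m|>\eta$ contribute $O(Ne^{2Cn-c\eta^kN})=o(1)$.

In the variable $y=n(x-m)$ the grid has mesh $2n/N$, so the remaining terms form the integral of a step function. Since $n^k=N$, this function converges pointwise to $(2\pi(1-m^2))^{-1/2}f(y)e^{-c_my^k}$. It is bounded in absolute value by $C'e^{C|y|-c'y^k}$ for some constants $C',c'>0$. Dominated convergence finishes the proof. ∎

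This proof does not use $\beta\ge0$. It needs only that $A$ is a well and that $H(m)-H(x)\sim c_m(x-m)^k$.

**Proof of Theorem C.** Partition $[-1,1]$ into wells $A_m$, $m\in\mathcal M$, by cutting midway between consecutive points of $\mathcal M$.

*Part (i).* Up to a constant factor, the perturbation multiplies the law of $\bar X$ by

$$e_N(x)=\exp\big(n[\bar\beta(x^p-m^p)+\bar h(x-m)]\big),$$

and $e_N(m+y/n)\to e^{ry}$. Let $\varphi$ be continuous and of polynomial growth. Apply Lemma 2 to $e_N(x)\varphi(n(x-m))$ and to $e_N(x)$, and divide. This proves the conditional limit, with moments.

Lemma 2 with $f_N=1$ gives $\mathbb P(\bar X\in A_m)\to\pi_m$. Together with the conditional limit for $\bar\beta=\bar h=0$, this proves the first claim.

*Part (ii).* For $N\ge2$ the log-likelihood is strictly concave. Its derivative at $\vartheta'$ is $N(T(\bar X)-\mathbb E_{\vartheta'}T(\bar X))$. So for every real $\vartheta'$,

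$$\hat\vartheta\le\vartheta'\iff T(\bar X)\le\mathbb E_{\vartheta'}T(\bar X).\tag{8}$$

Take $\vartheta'=\vartheta+tn/N$ and fix $m\in\mathcal M_t$. Either $\mathcal M_t=\{m\}$, or $\mathcal M_t=\{\pm m\}$ with both $T$ and $H$ even. In the second case the two wells give identical limits below, by the substitution $y\mapsto-y$.

If $T'(m)\ne0$, set $\ell=1$ and $w(y)=T'(m)y$. Otherwise $T(x)=x^p$ and $m=0$, and we set $\ell=p$ and $w(y)=y^p$. Define

$$W(x)=n^\ell\big(T(x)-T(m)\big),\qquad e_N(x)=e^{tn(T(x)-T(m))}.$$

Then $W(m+y/n)\to w(y)$ and $|W(x)|\le C(n|x-m|)^\ell$. The event in (8) is

$$W(\bar X)\le a_N:=\frac{\mathbb E[W(\bar X)\,e_N(\bar X)]}{\mathbb E[e_N(\bar X)]} .$$

Consider $m'\in\mathcal M\setminus\mathcal M_t$. We have $e_N(x)\le e^{-\eta n+Cn|x-m'|}$ with $\eta=t(T(m)-T(m'))>0$, and $|W|\le2n^\ell$. So on $A_{m'}$, Lemma 2 applies to both $e_N$ and $We_N$ with $f=0$. Applying it on the remaining wells gives

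$$a_N\to a:=\int w\,d\nu_{m,\,tT'(m)}.$$

Now condition on each well, under the true parameters, and use (i).

- On $A_{m'}$ with $m'\notin\mathcal M_t$, we have $tW(\bar X)\to-\infty$ in probability. So the conditional probability of (8) tends to $\mathbf 1\{t>0\}$.
- On $A_m$, we have $W(\bar X)\Rightarrow w(Y_m)$, which has no atoms. So the conditional probability of (8) tends to $\mathbb P(w(Y_m)\le a)$.

If $T'(m)\ne0$, the last probability equals $G_m(t)$; when $T'(m)<0$, substitute $y\mapsto-y$ to see this. If $T'(m)=0$, then $m=0$ and $H''(0)=-1$. So $Y_m$ is standard normal and the probability is $\gamma_p$. Summing with the weights $\pi_m$ proves (ii).

*Part (iii).* By (8), $\hat\beta\le b$ if and only if

$$(\sqrt N\bar X)^p\le\mathbb E_b(\sqrt N\bar X)^p .$$

By (i), the left side converges in law to $\xi^p$. There are three cases.

- Suppose that $|b|<\tilde\beta$, or that $p$ is even and $b<\tilde\beta$. Then $0$ is the only maximizer of $bx^p-I(x)$, with second derivative $-1$. By Lemma 2 the right side tends to $\mathbb E\xi^p$, so $\mathbb P(\hat\beta\le b)\to\gamma_p$.
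- Suppose that $b>\tilde\beta$. By (i) and Lemma 1(c), $\mathbb E_b\bar X^p$ has a positive limit, so $\mathbb P(\hat\beta\le b)\to1$.
- Suppose that $p$ is odd and $b<-\tilde\beta$. Then $\mathbb E_b\bar X^p=-\mathbb E_{-b}\bar X^p$ has a negative limit, so $\mathbb P(\hat\beta\le b)\to0$.

These are the claimed distribution functions. ∎

### 5.3 Recovering the statements of the dissertation

Part (i) is [T, Theorems 1 and 8]. Part (iii) is the case $m_*=0$ of [T, Theorem 5]. At a special point, (ii) says that $N^{3/4}(\hat\vartheta-\vartheta)$ has limiting distribution function $G_m$. This is [T, Theorems 3 and 6].

Now let $k=2$. The middle case of $G_m$ is then the distribution function of

$$\mathcal N_m=N\big(0,\,-H''(m)/T'(m)^2\big).$$

Write $\mathcal N_m^\pm$ for the corresponding half-normal laws, and put

$$Q(m,m')=\tfrac12\pi_m\mathcal N_m^-+\tfrac12\delta_0+\tfrac12\pi_{m'}\mathcal N_{m'}^+ .$$

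Lemma 1 and part (ii) give the following limits, which are the remaining statements of [T, Theorems 2, 4, 5 and 7]. Here $m_1<m_2$ denote the two maximizers, and $\pi_*=\pi_{m_*}$.

| Parameter point | $\sqrt N(\hat h-h)$ | $\sqrt N(\hat\beta-\beta)$ |
|---|---|---|
| regular, $\mathcal M=\{m\}$ | $\mathcal N_m$ | $\mathcal N_m$ if $m\ne0$ |
| critical; $p$ odd and $h\ne0$, or $p$ even and $h>0$ | $Q(m_1,m_2)$ | $Q(m_1,m_2)$ |
| critical; $p$ even and $h<0$ | $Q(m_1,m_2)$ | $Q(m_2,m_1)$ |
| $(\tilde\beta,0)$, $p$ odd | $Q(0,m_*)$ | $\frac12\pi_0\delta_{-\infty}+\frac12\delta_0+\frac12\pi_*\mathcal N^+_{m_*}$ |
| $h=0$, $\beta>\tilde\beta$, $p$ even | $\frac12\mathcal N_{m_*}+\frac12\delta_0$ | $\mathcal N_{m_*}$ |
| $(\tilde\beta,0)$, $p$ even | $\pi_*\mathcal N_{m_*}+(1-\pi_*)\delta_0$ | $\pi_0\gamma_p\delta_{-\infty}+\pi_*\mathcal N^+_{m_*}+(1-\pi_*-\pi_0\gamma_p)\delta_0$ |

Our formulation corrects two slips in the statements of [T].

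1. In the conditional limit theorem, $m$ must be the only maximizer on the *closure* of $A$, as [T, Lemma 3] assumes. Otherwise a second global maximizer at an endpoint of $A$ keeps a positive share of the mass.
2. In [T, Theorem 6], the tilt $tpm^{p-1}$ should be $tp|m|^{p-1}$. This matters only at the negative special point for even $p$, where the printed formula is decreasing in $t$.
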